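\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{On the Gaussian rank of mixed bosonic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bosonic states whose tensor powers can be approximated by
mixtures of superpositions of subexponentially many Gaussians: they are exactly
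the mixtures of Gaussian states. We deduce this from a description of the
marginals of all such superpositions, which in turn rests on a reverse
logarithmic Sobolev inequality and a bound on their zeros.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cF_n$ be the Bargmann--Fock space of entire functions on $\CC^n$, the state
space of $n$ bosonic modes. A \emph{Gaussian} is an element of $\cF_n$ of the
form $e^q$, with $q$ a polynomial of degree at most two. The \emph{Gaussian
rank}, or simply the \emph{rank}, of $f\in\cF_n$ is the least number of Gaussians
whose sum is $f$. No bound is imposed on the size of the terms. The rank governs
the cost of the simulation algorithms for quantum optics of \cite{DK,HTFY}. A
mixed state is simulated in \cite{HTFY} by writing it as a mixture of pure states
and drawing one of them at random. We study the problem of deciding for which
states $\rho$ the power $\rho^{\otimes n}$ is close to a mixture of vectors of
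subexponential rank.

The answer is given in \S\ref{powers}. If $\rho$ is a mixture of Gaussians, then
so is $\rho^{\otimes n}$. For every other $\rho$ there is $c>0$ such that, for $n$
large, $\rho^{\otimes n}$ is at trace distance at least $1-e^{-cn}$ from every
mixture of vectors of rank at most $e^{cn}$ (Theorem \ref{main}). There is no
hypothesis on the energy. The theorem applies, for instance, to single photons
subject to any fixed rate of loss less than one.

The underlying fact concerns arbitrary vectors of small rank. In a sum of
$e^{o(n)}$ Gaussians on $n$ modes, once $o(n)$ modes are discarded, the marginals
on any fixed number of modes satisfy asymptotically the same inequalities as
mixtures of Gaussians (Theorem \ref{local}). It also follows that such sums do
not lower the Gaussian variational energy density of the Bose--Hubbard or lattice
$\phi^4$ models (Theorem \ref{lattice}).

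Cottier and Chabaud \cite{CC} asked for lower bounds on the approximate Gaussian
rank. For tensor powers of \emph{pure} non-Gaussian states, exponential bounds
were obtained by Wei, Wu, Liu and Liu \cite{WWLL}, who reduce the problem by
Gaussian postselection to products of states near a Fock state. See \cite{RS}
for related bounds on the fermionic Gaussian rank and the coherent state rank. To
our knowledge the mixed case has remained open. The difficulty is that the
components of a mixture close to $\rho^{\otimes n}$ may be highly entangled, so
that a bound for product vectors says nothing about them.

We deal with entanglement by means of an inequality valid for every sum of
Gaussians, which reverses the logarithmic Sobolev inequality of $\cF_n$ up to a
factor $7$ and the logarithm of the rank (Theorem \ref{reverse}). It is derived in
\S\ref{osc} from a count of dimensions of osculating spaces. In \S\ref{one} we
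obtain constraints on one-mode marginals, and in \S\ref{zeros} we use them to show
that a sum of few Gaussians seldom vanishes near a typical point
(Theorem \ref{fewzeros}).

\section{Osculating spaces and entropy}\label{osc}

After fixing notation in \S\ref{notation}, we bound the dimensions of the
osculating spaces of a sum of Gaussians in \S\ref{dims}. We convert this into a
bound on an entropy in \S\ref{noise}, and specialize it in \S\ref{sobolev}.

\subsection{Notation}\label{notation}

Let $d\lambda$ be $\pi^{-n}$ times Lebesgue measure on $\CC^n$, and let
$d\gamma=e^{-|z|^2}d\lambda$. The space $\cF_n=\cF_1^{\otimes n}$ consists of the
entire functions in $L^2(\gamma)$. The adjoint of $\partial_i$ is multiplication
by $z_i$, and $N=\sum z_i\partial_i$ is the number operator. We have
$$|f(z)|^2\le \|f\|^2e^{|z|^2}.$$
Hence weak convergence of a sequence in $\cF_n$ implies locally uniform
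convergence. By the Borel--Carath\'eodory inequality it also follows that
\emph{an element of $\cF_n$ without zeros is a Gaussian}, as in Hudson's theorem
\cite{Hu}.

A \emph{state} is a positive operator $\rho=\sum p_k\proj{f_k}$ of trace one. We
identify a unit vector $f$ with the pure state $\proj f$. The \emph{energy} of
$\rho$ is $E(\rho)=\tr\rho N$, and its \emph{Husimi density} is
$$Q_\rho(z)=e^{-|z|^2}\sum p_k|f_k(z)|^2 .$$
This is a probability density with respect to $\lambda$. It is bounded by $1$ and
it determines $\rho$. If the random vector $Z$ has this density we write
$Z\sim Q_\rho$. Then $\EE|Z|^2=n+E(\rho)$, and for $n=1$,
$$\EE|Z|^4=\tr\rho(N+1)(N+2)\ge2 .$$
The unitary operator $D_uf(z)=e^{\bar u\cdot z-|u|^2/2}f(z-u)$ preserves the rank
and translates the Husimi density by $u$. The \emph{coherent vectors} $e_u=D_u1$
span a dense subspace, and tend weakly to zero as $u\to\infty$.

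Let $f$ be a unit vector, let $Z\sim Q_f$, and let $I$ be a set of modes. For a
value $w$ of $Z_{I^c}$, let $f_w$ be the function $f(\cdot,w)$ of the variables
$z_I$, normalized to have norm one. Then $Q_{f_w}$ is the conditional density of
$Z_I$, and the rank of $f_w$ is at most that of $f$. The \emph{marginal} of $f$
on $I$, that is, its partial trace over $I^c$, is
$$\rho_I=\EE\,\proj{f_w}.$$

We write $S$ for von Neumann entropy and $D(\cdot\|\cdot)$ for relative entropy.
Both are lower semicontinuous in trace norm, and $D$ is jointly convex and
decreases under channels \cite{OP}. We write $h$ for differential entropy with
respect to $\lambda$, and $\mmse(Z|Y)=\EE|Z-\EE(Z|Y)|^2$. The letter $\xi$ always
denotes a random vector of law $\gamma$, independent of $Z$. If $Z\sim Q_\rho$ and
$\rho$ has finite energy, then
$$0\le h(Z)=\EE|Z|^2-D(Z\|\xi)<\infty .$$
Logarithms are natural.

\subsection{Osculating spaces}\label{dims}

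For a finite sum of Gaussians $f$, let
$$T^{(j)}f={\rm span}\{z^b\partial^af \mid |a|+|b|\le j\}\subset\cF_n .$$
This is the image of $f$ under the $j$-th term of the filtration of the enveloping
algebra of the Heisenberg algebra. As for homogeneous projective varieties
\cite[Proposition 2.3]{LM}, it is the $j$-th osculating space to the orbit of $f$.
The following bound is a form of Kayal's method of shifted partial derivatives
\cite{Ka}.

\begin{prop}\label{dim}
If $f\in\cF_n$ has rank at most $R$, then $\dim T^{(j)}f\le R\binom{n+j}{n}$.
\end{prop}

\begin{proof}
We have $\partial_i(Pe^q)=(\partial_iP+P\partial_iq)e^q$, and $\partial_iq$ has
degree at most one. So $T^{(j)}e^q$ consists of the $Pe^q$ with $\deg P\le j$.
\end{proof}

\begin{exam}
Let $f=z_1\cdots z_n$, the state of $n$ single photons. Then $T^{(j)}f$ is spanned
by the monomials $z^k$ with $\sum|k_i-1|\le j$, whence
$$\sum_j x^j\dim T^{(j)}f=(1-x)^{-n-1}(1+x-x^2)^n .$$
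The inequalities of Proposition \ref{dim} persist under limits. Taking $x=1/2$, we
see that $f$ is not a limit of vectors of rank less than $(5/4)^n$. The base
obtained in \cite{WWLL} for this state is $11/10$, but the present computation
does not allow a fixed error.
\end{exam}

\subsection{From dimension to entropy}\label{noise}

Fix $0<\eta<1<G$. The attenuator of transmission $\eta$ and the amplifier of gain
$G$ are the channels with Kraus operators
$$L_a=\Big(\frac{(1-\eta)^{|a|}}{a!}\Big)^{1/2}\eta^{N/2}\partial^a,\qquad
M_b=\Big(\frac{(1-G^{-1})^{|b|}}{G^n\,b!}\Big)^{1/2}z^bG^{-N/2},$$
where $a,b$ are multi-indices (see \cite{ISS}). Let $\Phi$ be their composition,
with Kraus operators $K_{ab}=M_bL_a$. It is the $n$-th tensor power of the
corresponding one-mode channel, which we also denote by $\Phi$.

For one mode and the unit vector proportional to $z^k$, the weights of the $L_a$
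form a binomial law of mean $(1-\eta)k$, and those of the $M_b$ a negative
binomial law of mean $(G-1)(k+1)$. Therefore the mean of $|a|+|b|$ for the
probabilities $\tr K_{ab}\rho K_{ab}^*$ is
$$\theta(\rho)=(1-\eta)E(\rho)+(G-1)(\eta E(\rho)+n),$$
and $E(\Phi(\rho))=\eta G E(\rho)+(G-1)n$.

\begin{prop}\label{master}
Let $f\in\cF_n$ be a unit vector of rank at most $R$. For $0<x<1$,
$$S(\Phi(f))\le\log R-(n+1)\log(1-x)-\theta(f)\log x .$$
\end{prop}

\begin{proof}
The operator $K_{ab}$ is a scalar multiple of $(\eta/G)^{N/2}z^b\partial^a$.
Collecting the terms with $|a|+|b|=j$, we get $\Phi(f)=\sum p_j\sigma_j$, where
$\sum jp_j=\theta(f)$ and the state $\sigma_j$ is supported on
$(\eta/G)^{N/2}T^{(j)}f$. This space has dimension at most $d_j=R\binom{n+j}n$, so
$S(\Phi(f))\le\sum p_j\log(d_j/p_j)$. By Jensen's inequality,
$$\sum_j p_j\log\frac{d_jx^j}{p_j}\le\log\sum_j d_jx^j=\log R-(n+1)\log(1-x),$$
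and the result follows.
\end{proof}

\subsection{A reverse logarithmic Sobolev inequality}\label{sobolev}

Lieb's theorem \cite{Li} that $h(Z)\ge n$ for $Z\sim Q_f$ can be written
$\int|f|^2\log|f|^2d\gamma\le E(f)$. For vectors of small rank the two sides are
comparable.

\begin{theo}\label{reverse}
Let $f\in\cF_n$ be a unit vector of rank at most $R$. Then
$$\int|f|^2\log|f|^2\,d\gamma\ \ge\ \frac17E(f)-\log 4R .$$
\end{theo}

\begin{proof}
Take $\eta=3/4$ and $G=4$. From the definitions,
$$\sum_a|L_af(w)|^2=\EE\big|f(\sqrt\eta\,w+\sqrt{1-\eta}\,\xi)\big|^2,\qquad
\sum_b|M_bf(w)|^2=\frac{e^{(1-1/G)|w|^2}}{G^n}\big|f(w/\sqrt G)\big|^2 .$$
Hence
$$Q_{\Phi(f)}(w)=4^{-n}e^{-|w|^2/4}\,
\EE\big|f(\tfrac{\sqrt3}4w+\tfrac12\xi)\big|^2
=\int Q_f(z)e^{-|w-\sqrt3z|^2}d\lambda(z),$$
which means that $\Phi(f)=\int Q_f(z)\proj{e_{\sqrt3z}}\,d\lambda(z)$. By joint
convexity,
$$D(\Phi(f)\|\Phi(1))\le D(Q_f\|Q_1)=\int|f|^2\log|f|^2d\gamma .$$
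Let $E=E(f)$. Since $\Phi(1)=4^{-n}(3/4)^N$ and $\Phi(f)$ has energy $3E+3n$, the
left hand side equals
$$-S(\Phi(f))+n\log4+(3E+3n)\log\tfrac43 .$$
Now $\theta(f)=\frac52E+3n$. By Proposition \ref{master} with $x=3/4$, this
expression is at least $\frac12E\log\frac43-\log4R$, and
$\frac12\log\frac43>\frac17$.
\end{proof}

\begin{coro}\label{noisy}
With $f$ as above, let $Z\sim Q_f$, $Y=Z+\sqrt\tau\,\xi$ and $t=\tau/(1+\tau)$,
where $\tau>0$. Then
$$h(Z|Y)-n(1+\log t)-\frac67\Big(\frac{\mmse(Z|Y)}t-n\Big)\le\log4R .$$
\end{coro}

\begin{proof}
The integral in Theorem \ref{reverse} equals $n+E(f)-h(Z)$. Applying the theorem
to $D_uf$ with $u=-\EE Z$, we obtain
\begin{equation}\label{wehrl}
h(Z)-n-\tfrac67\big(\EE|Z-\EE Z|^2-n\big)\le\log4R .
\end{equation}
Given $Y=y$, the density of $Z$ is proportional to $Q_f(z)e^{-|z-y|^2/\tau}$. So
the conditional density of $Z/\sqrt t$ is the Husimi density of the unit vector
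proportional to
$$\zeta\mapsto f(\sqrt t\,\zeta)\exp(\sqrt t\,\bar y\cdot\zeta/\tau).$$
The same computation shows that this substitution is a bounded operator on
$\cF_n$. It sends Gaussians to Gaussians, so it does not increase the rank. Apply
\eqref{wehrl} to the conditional law and average over $y$.
\end{proof}

\section{One mode at a time}\label{one}

Here we show that in a vector of small rank whose modes are weakly correlated, few
one-mode marginals lie near any given state other than a pure Gaussian. Mixed
states are treated in \S\ref{mixed}, and pure states in \S\ref{pure}.

Throughout the section $f\in\cF_k$ is a unit vector of rank at most $R$, with
one-mode marginals $\rho_1,\ldots,\rho_k$. Its \emph{total correlation} is
$$\TC(f)=\sum_ih(Z_i)-h(Z)\ge0,\qquad Z\sim Q_f .$$
We let $\cK_M$ be the set of one-mode states with $\int|z|^4Q_\rho\,d\lambda\le M$.
It is compact in trace norm. If $\rho_j\to\rho$ in $\cK_M$, then
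$Q_{\rho_j}\to Q_\rho$ pointwise and in $L^1$, and the moments of order at most two
converge by uniform integrability.

\subsection{Mixed states}\label{mixed}

For a one-mode state $\rho$ of finite energy, let $Z\sim Q_\rho$,
$Y=Z+\sqrt\tau\,\xi$, $t=\tau/(1+\tau)$, and define
$$\alpha_\tau(\rho)=h(Z|Y)-1-\log t-\frac67\Big(\frac{\mmse(Z|Y)}t-1\Big).$$
Since $h(Y|Z)=1+\log\tau$, we have
\begin{equation}\label{bayes}
h(Z|Y)=h(Z)+1+\log\tau-h(Y).
\end{equation}

\begin{prop}\label{alpha}
The functions $\alpha_\tau$ have the following properties.

1. For every set $I$ of modes, $\sum_{i\in I}\alpha_\tau(\rho_i)\le\TC(f)+\log4R$.

2. $\alpha_\tau$ is lower semicontinuous on $\cK_M$.

3. If $\rho\in\cK_M$ is not pure, then $\alpha_\tau(\rho)>0$ for small $\tau$.
\end{prop}

\begin{proof}
1. Let $Z\sim Q_f$ and $Y=Z+\sqrt\tau\,\xi$. We apply Corollary \ref{noisy} to
$f_w$ and average over $w=Z_{I^c}$:
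$$h(Z_I|Y_I,Z_{I^c})-|I|(1+\log t)
-\frac67\Big(\frac{\mmse(Z_I|Y_I,Z_{I^c})}t-|I|\Big)\le\log4R .$$
The mean square error here is at most $\sum_{i\in I}\mmse(Z_i|Y_i)$. By
subadditivity of entropy, $h(Z_I|Z_{I^c})\ge\sum_{i\in I}h(Z_i)-\TC(f)$ and
$h(Y_I|Z_{I^c})\le\sum_{i\in I}h(Y_i)$. Thus, by \eqref{bayes},
\begin{align*}
h(Z_I|Y_I,Z_{I^c})&=h(Z_I|Z_{I^c})+|I|(1+\log\tau)-h(Y_I|Z_{I^c})\\
&\ge\sum_{i\in I}h(Z_i|Y_i)-\TC(f).
\end{align*}

2. Since $-Q_\rho\log Q_\rho\ge0$, Fatou's lemma shows that $h(Z)$ is lower
semicontinuous. The entropy $h(Y)=\EE|Y|^2-D(Y\|\xi)$ is upper semicontinuous.
Finally $\mmse(Z|Y)$ is the infimum, over bounded Borel functions $\varphi$, of
$\EE|Z-Y-\varphi(Y)|^2$. Each of these is the integral of a fixed bounded function
against $Q_\rho$, so the infimum is upper semicontinuous.

3. For a random variable with density $q$, let
$J=\int|\partial q/\partial z|^2q^{-1}d\lambda$. This is a quarter of the usual
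Fisher information. We claim that $J(Z)<1$.

Let $\rho=\sum p_l\proj{f_l}$ be the spectral decomposition, and consider the
vector valued function $F=(\sqrt{p_l}f_l)_l$. Then $q=e^{-|z|^2}|F|^2$ and
$\partial q/\partial z=e^{-|z|^2}\langle F,F'-\bar zF\rangle$. With $E=E(\rho)$,
the Cauchy--Schwarz inequality gives
$$J(Z)\le\int|F'-\bar zF|^2d\gamma=E-2E+(E+1)=1 .$$
Equality would force $F'$ to be proportional to $F$ almost everywhere. All the
Wronskians of the components of $F$ would then vanish, and $\rho$ would be pure.
This proves the claim.

In our normalization, the identities of de Bruijn and Brown (see \cite{Ba,GSV})
read
$$h(Y)-h(Z)=\int_0^\tau J(Z+\sqrt s\,\xi)\,ds,\qquad
\mmse(Z|Y)=\tau-\tau^2J(Y).$$
Fisher information decreases under convolution and is lower semicontinuous. So
$h(Y)-h(Z)\le\tau J(Z)$, and $J(Y)\to J(Z)$ as $\tau\to0$. Using \eqref{bayes} we
conclude that
$$\alpha_\tau(\rho)\ge\log(1+\tau)-\tau J(Z)-\frac67\tau(1-J(Y))
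=\frac\tau7(1-J(Z))+o(\tau),$$
which is positive for small $\tau$.
\end{proof}

\subsection{Pure states}\label{pure}

Choose $u\in\CC$, a channel $\Phi$ as in \S\ref{noise}, and $0<x<1$. For a one-mode
state $\rho$ of finite energy, put $\rho^u=D_u\rho D_u^*$ and
$$\beta(\rho)=S(\Phi(\rho^u))-S(\rho)+\log(1-x)+\theta(\rho^u)\log x .$$
The entropies are finite because the energies are. For product vectors, the next
proposition is an entropic counterpart of the bounds of \cite{WWLL}.

\begin{prop}\label{beta}
The functions $\beta$ have the following properties.

1. For every set $I$ of modes, $\sum_{i\in I}\beta(\rho_i)\le\log R-\log(1-x)$.

2. $\beta$ is lower semicontinuous on $\cK_M$.

3. If $\psi\in\cK_M$ is pure and not Gaussian, then $\beta(\psi)>0$ for some choice
of $u,\Phi,x$.
\end{prop}

\begin{proof}
1. After displacing every mode of $f$ we may assume $u=0$. For each $w$,
$$D\Big(\Phi(f_w)\,\Big\|\,\bigotimes_{i\in I}\Phi(\rho_i)\Big)
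\le D\Big(f_w\,\Big\|\,\bigotimes_{i\in I}\rho_i\Big).$$
The states $f_w$ are pure, and their one-mode marginals average to the $\rho_i$.
Averaging over $w=Z_{I^c}$ therefore gives
$$\sum_{i\in I}S(\Phi(\rho_i))-\EE\,S(\Phi(f_w))\le\sum_{i\in I}S(\rho_i).$$
It remains to apply Proposition \ref{master} to $f_w$, noting that
$\EE\,\theta(f_w)=\sum_{i\in I}\theta(\rho_i)$.

2. The first term of $\beta$ is lower semicontinuous and the last is continuous.
Moreover $S(\rho)=(1+E(\rho))\log2-D(\rho\|2^{-N-1})$ is upper semicontinuous on
$\cK_M$.

3. Choose $u$ so that the Husimi density of $D_u\psi$ has mean zero, and replace
$\psi$ by $D_u\psi$. Then $\psi$ is orthogonal to $\psi'$ and to $z\psi$. These two
vectors are linearly independent, since $\psi$ is not a Gaussian. So their Gram
matrix $\Gamma$ has eigenvalues $\lambda_1\ge\lambda_2>0$, with sum
$\Lambda=2E(\psi)+1$.

Take $\eta=1-p$ and $G=1+p$, with $p\to0$, and let $s=(\eta/G)^{1/2}$. For any
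vector $\varphi$ we have
$\|(1-s^N)\varphi\|^2\le(1-s)\langle\varphi,N\varphi\rangle$. The vectors
$\psi,\psi',z\psi$ have finite energy, because $Q_\psi$ has a finite fourth moment.
It follows that
$$K_{00}\psi,\qquad p^{-1/2}K_{10}\psi,\qquad p^{-1/2}K_{01}\psi$$
differ from $\psi,\psi',z\psi$ by $O(\sqrt p)$ in norm. Hence the Gram matrix of
$K_{00}\psi,K_{10}\psi,K_{01}\psi$ is at least $(1-C\sqrt p)\diag(1,p\Gamma)$, for
some $C$ independent of $p$.

The state $\Phi(\psi)$ dominates the sum of the three corresponding operators of
rank one. So its three largest eigenvalues satisfy
$$\mu_0\ge1-C\sqrt p,\qquad \mu_j\ge\ell_j:=(1-C\sqrt p)\,p\lambda_j\quad(j=1,2).$$
In particular $\mu_0\le1-\ell_1-\ell_2$ and $\mu_1,\mu_2\le C\sqrt p$. The function
$-\mu\log\mu$ is increasing near $0$ and decreasing near $1$, whence
$$S(\Phi(\psi))\ge p\Lambda-\sum_{j=1}^2p\lambda_j\log(p\lambda_j)+o(p).$$
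On the other hand $\theta=\theta(\psi)=p\Lambda+O(p^2)$. With
$x=\theta/(1+\theta)$,
$$-\log(1-x)-\theta\log x=p\Lambda-p\Lambda\log(p\Lambda)+o(p).$$
Therefore $\beta(\psi)\ge p\sum_j\lambda_j\log(\Lambda/\lambda_j)+o(p)$, which is
positive for small $p$.
\end{proof}

\section{Zeros of sums of Gaussians}\label{zeros}

A nonzero vector fails to be Gaussian exactly when it has a zero. In
\S\ref{count} we introduce a way of counting zeros which is compatible with
conditioning. We bound it under weak correlation in \S\ref{weak}, and in general
in \S\ref{general}.

\subsection{Zeros on coordinate lines}\label{count}

\begin{defi}
For $f\in\cF_n$ and $r>0$, let $\Omega_{i,r}(f)$ be the set of points $z$ such that
$f(z)\ne0$, but $f$ vanishes at a point obtained from $z$ by moving the $i$-th
coordinate a distance less than $r$. Let
$$\nu_{i,r}(f)=\int_{\Omega_{i,r}(f)}|f|^2d\gamma,\qquad
\nu_r(f)=\sum_{i=1}^n\nu_{i,r}(f).$$
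\end{defi}

The sets $\Omega_{i,r}(f)$ are open, by Hurwitz's theorem. For a unit vector $f$
and a set of modes $I$, with $w=Z_{I^c}$ as in \S\ref{notation}, we have
\begin{equation}\label{fubini}
\sum_{i\in I}\nu_{i,r}(f)=\EE\,\nu_r(f_w).
\end{equation}

\begin{lemm}\label{hurwitz}
Let $f\in\cF_n$ be nonzero.

1. If $f$ is not a Gaussian, then $\nu_r(f)>0$ for some $r$.

2. If $f_j\to f$ weakly, then $\nu_r(f)\le\liminf\nu_r(f_j)$.

3. If $f_j\to f$ in norm and $f$ is a Gaussian, then $\nu_r(f_j)\to0$.
\end{lemm}

\begin{proof}
For the first assertion, pass from a point where $f\ne0$ to a zero of $f$ by
changing one coordinate at a time. The point preceding the first zero encountered
lies in some $\Omega_{i,r}(f)$, which is thus a nonempty open set.

By Hurwitz's theorem, each point of $\Omega_{i,r}(f)$ lies in $\Omega_{i,r}(f_j)$
for $j$ large. The second assertion then follows from Fatou's lemma.

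If $f$ is a Gaussian, any given ball contains no zero of $f_j$ for $j$ large. Since
$|f_j|^2\to|f|^2$ in $L^1(\gamma)$, this gives the third assertion.
\end{proof}

\subsection{The weakly correlated case}\label{weak}

\begin{prop}\label{weakly}
For $r,\varepsilon>0$ there is a constant $C$ such that, for all $k$, $R$ and all
unit vectors $f\in\cF_k$ of rank at most $R$,
$$\nu_r(f)\le\varepsilon\sum_{i=1}^k\EE|Z_i|^4+C\,(\TC(f)+\log2R),
\qquad Z\sim Q_f .$$
\end{prop}

\begin{proof}
Let $\cK=\cK_{1/\varepsilon}$. If $\rho_i\notin\cK$, then
$\nu_{i,r}(f)\le1\le\varepsilon\,\EE|Z_i|^4$. To treat the other modes, we choose a
neighborhood in $\cK$ of each point of $\cK$.

Suppose first that the point is a pure Gaussian $g$. By Lemma \ref{hurwitz} there
is $\delta>0$ such that $\nu_r(\psi)\le\varepsilon$ for all unit vectors
$\psi\in\cF_1$ with $|\langle g,\psi\rangle|^2>1-\delta$. We take the neighborhood
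$\{\sigma\mid\langle g,\sigma g\rangle>1-\varepsilon\delta\}$. If
$\rho_i=\EE\proj{f_w}$ lies in it, then by Markov's inequality
$|\langle g,f_w\rangle|^2>1-\delta$ with probability at least $1-\varepsilon$. So
\eqref{fubini} gives $\nu_{i,r}(f)\le2\varepsilon\le\varepsilon\,\EE|Z_i|^4$.

Suppose next that the point $\rho$ is not a pure Gaussian. Propositions
\ref{alpha} and \ref{beta} provide a lower semicontinuous function $F$ on $\cK$ and
a constant $C_\rho$, both depending only on $\rho$, such that $F(\rho)>0$ and
$$\sum_{i\in I}F(\rho_i)\le\TC(f)+\log R+C_\rho$$
for every set $I$ of modes with marginals in $\cK$. We take the neighborhood
$\{F>F(\rho)/2\}$. It contains $\rho_i$ for at most
$2(\TC(f)+\log R+C_\rho)/F(\rho)$ indices $i$, and each of these contributes at
most $1$ to $\nu_r(f)$.

Finitely many of these neighborhoods cover $\cK$, and they can be chosen in terms
of $r$ and $\varepsilon$ alone.
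\end{proof}

\subsection{The general case}\label{general}

We now remove both the moments and the total correlation from the bound.

\begin{theo}\label{fewzeros}
For $r,\varepsilon>0$ there is a constant $C$ such that, for all $n$, $R$ and all
unit vectors $f\in\cF_n$ of rank at most $R$,
$$\nu_r(f)\le\varepsilon n+C\log2R .$$
\end{theo}

The proof uses two known devices for decomposing a probability measure:
conditioning on a noisy observation, as in stochastic localization \cite{El}, and
conditioning on a random set of coordinates \cite{Mo,RT}. For a Husimi density,
neither of them increases the rank.

\begin{proof}
Let $Z\sim Q_f$, $Y=Z+\xi$ and $X=\sqrt2(Z-Y)=-\sqrt2\,\xi$. Whatever $f$ may be,
$$\EE|X_i|^4=8,\qquad h(X_i)=1+\log2<2 .$$
Given $Y=y$, the density of $X$ is the Husimi density of the unit vector $f^y$
proportional to
$$\zeta\mapsto f(y+\zeta/\sqrt2)\,e^{-\bar y\cdot\zeta/\sqrt2}.$$
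As in Corollary \ref{noisy}, this vector has rank at most $R$. Moreover
$Z\in\Omega_{i,r}(f)$ if and only if $X\in\Omega_{i,r'}(f^Y)$, where $r'=\sqrt2\,r$.

For a set $I$ of modes, let $f_I$ be the random unit vector obtained from $f^Y$ by
setting the variables outside $I$ equal to $X_{I^c}$. Its rank is at most $R$, and
its Husimi density is the density of $X_I$ given $(Y,X_{I^c})$. Let $C_0$ be the
constant of Proposition \ref{weakly} for $r'$ and $\varepsilon$. By \eqref{fubini},
\begin{equation}\label{subset}
\sum_{i\in I}\nu_{i,r}(f)=\EE\,\nu_{r'}(f_I)
\le8\varepsilon|I|+C_0\,(\EE\TC(f_I)+\log2R).
\end{equation}

Let $a_l$ be the average of $h(X_i|Y,X_{I^c})$ over all pairs $(i,I)$ with $i\in I$
and $|I|=l$. Husimi densities have nonnegative entropy, and conditioning decreases
entropy, so
$$0\le a_1\le a_2\le\cdots\le a_n\le2 .$$
By the chain rule, the average of $h(X_I|Y,X_{I^c})$ over the sets of size $k$ is
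$a_1+\cdots+a_k$. Averaging \eqref{subset} over these sets, we get
\begin{equation}\label{average}
\frac kn\,\nu_r(f)\le8\varepsilon k+C_0\sum_{l=1}^k(a_k-a_l)+C_0\log2R .
\end{equation}

Choose an integer $L\ge2$ with $3C_0/L\le\varepsilon$. Since $\nu_r(f)\le n$, we may
assume that $n\ge L^{2L}$. Let $k_s=L^s\lfloor n/L^{2L}\rfloor$ for $0\le s\le2L$.
For some $s\ge1$ we have $a_{k_s}-a_{k_{s-1}}\le1/L$. Take $k=k_s$. Then
$$\sum_{l=1}^k(a_k-a_l)\le2k_{s-1}+\frac kL=\frac{3k}L,\qquad \frac nk\le2L^{2L}.$$
So \eqref{average} yields $\nu_r(f)\le9\varepsilon n+2C_0L^{2L}\log2R$. As
$\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Marginals, tensor powers and lattice models}

In \S\ref{marginals} we translate Theorem \ref{fewzeros} into a statement about
observables. We apply it to tensor powers in \S\ref{powers}, and to energy
densities in \S\ref{lattices}.

\subsection{Marginals}\label{marginals}

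Let $\cC_m$ be the set of \emph{mixtures of Gaussians} on $m$ modes, that is, of
states $\int\proj g\,d\mu(g)$ with $\mu$ a probability measure on the Gaussians of
norm one in $\cF_m$. It contains the mixed Gaussian states. For a compact Hermitian
operator $A$ on $\cF_m$, let
$$\omega(A)=\sup\{\langle g,Ag\rangle\mid g\text{ a Gaussian of norm one}\}.$$
Considering $e_u$ with $u\to\infty$, we see that $\omega(A)\ge0$.

\begin{lemm}\label{separate}
If a state $\rho$ on $\cF_m$ is not in $\cC_m$, then $\tr A\rho>\omega(A)$ for some
compact Hermitian operator $A$.
\end{lemm}

\begin{proof}
By Hurwitz's theorem, the Gaussians of norm at most one, together with $0$, form a
weakly compact set. For compact $A$ the function $\langle g,Ag\rangle$ is weakly
continuous on it. So the operators $\int\proj g\,d\mu(g)$, with $\mu$ a probability
measure on this set, form a convex set which is compact for the topology of duality
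with compact operators. Such an operator has trace one only if $\mu$ is carried by
unit vectors. Thus $\rho$ is not in this convex set, and the Hahn--Banach theorem
applies.
\end{proof}

\begin{theo}\label{local}
Let $A$ be a compact Hermitian operator on $\cF_m$ and let $\varepsilon>0$. There
is a constant $C$ such that the following hold for all $n$, $R$ and all unit vectors
$f\in\cF_n$ of rank at most $R$.

1. There is a set $B$ of at most $\varepsilon n+C\log2R$ modes such that
$\tr A\rho_I\le\omega(A)+\varepsilon$ for every $m$-tuple $I$ of distinct modes
outside $B$.

2. If $I_1,\ldots,I_k$ are disjoint $m$-tuples of distinct modes, then
$$\sum_{j=1}^k\tr A\rho_{I_j}\le k\,\omega(A)+\varepsilon n+C\log2R .$$
\end{theo}

\begin{proof}
We claim that for some integer $r\ge1$, every unit vector $\psi\in\cF_m$ satisfies
\begin{equation}\label{witness}
\langle\psi,A\psi\rangle\le\omega(A)+\varepsilon/2+r\,\nu_r(\psi).
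\end{equation}
If not, choose a counterexample $\psi_r$ for each $r$. Then $\nu_r(\psi_r)\to0$. Let
$\psi$ be the weak limit of a subsequence. Since $\nu_s\le\nu_r$ for $s\le r$, Lemma
\ref{hurwitz} shows that $\nu_s(\psi)=0$ for all $s$, and hence that $\psi$ is zero
or a Gaussian. As $\|\psi\|\le1$ and $\omega(A)\ge0$, we get
$\langle\psi,A\psi\rangle\le\omega(A)$. But $A$ is compact, so
$\langle\psi,A\psi\rangle\ge\omega(A)+\varepsilon/2$. This proves the claim.

Apply \eqref{witness} to $f_w$ and use \eqref{fubini}:
$$\tr A\rho_I\le\omega(A)+\varepsilon/2+r\sum_{i\in I}\nu_{i,r}(f).$$
Both assertions now follow from Theorem \ref{fewzeros}, applied with a smaller
$\varepsilon$. For the first, let $B$ be the set of modes with
$\nu_{i,r}(f)>\varepsilon/(2mr)$, so that $|B|\le2mr\,\nu_r(f)/\varepsilon$. For the
second, sum over $j$.
\end{proof}

\begin{rema}
The states on $m$ modes of energy at most $E_0$, at trace distance at least
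$\varepsilon$ from $\cC_m$, form a compact set. By Lemma \ref{separate}, finitely
many operators $A$ suffice to separate them from $\cC_m$ with a uniform margin. So
there is a set of at most $\varepsilon n+C\log2R$ modes, with
$C=C(m,E_0,\varepsilon)$, outside which every $m$-mode marginal of energy at most
$E_0$ is within $\varepsilon$ of a mixture of Gaussians.
\end{rema}

\subsection{Tensor powers}\label{powers}

Let $\cC_{n,R}$ be the closed convex hull, in trace norm, of the pure states of rank
at most $R$ on $n$ modes.

\begin{theo}\label{main}
Let $\rho$ be a state on $\cF_m$.

1. If $\rho\in\cC_m$, then $\rho^{\otimes n}\in\cC_{mn,1}$ for all $n$.

2. If $\rho\notin\cC_m$, there is $c>0$ such that for all large $n$, all
$R\le e^{cn}$ and all $\sigma\in\cC_{mn,R}$,
$$\tfrac12\|\rho^{\otimes n}-\sigma\|_1\ge1-e^{-cn}.$$
\end{theo}

\begin{proof}
A tensor product of Gaussians is a Gaussian, whence the first assertion.

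For the second, let $A$ be given by Lemma \ref{separate}. The inequality
$\tr A\rho>\omega(A)$ is an open condition for the operator norm, and the coherent
vectors span a dense subspace. So we may assume that $A$ is a linear combination of
the $L^2$ operators $|e_u\rangle\langle e_v|$, with $u,v$ in a set of $L$ points of
$\CC^m$. We may also assume that $\|A\|\le1$. Write $\omega=\omega(A)$ and
$\tr A\rho=\omega+4\varepsilon$.

On $\cF_m^{\otimes n}$, let $A_j$ be $A$ acting on the $j$-th factor. Let
$X=\frac1n\sum A_j$, and let $\Pi$ be the spectral projection of $X$ for
$[\omega+3\varepsilon,1]$. By Hoeffding's inequality,
\begin{equation}\label{hoeffding}
\tr\Pi\rho^{\otimes n}\ge1-e^{-\varepsilon^2n/2}.
\end{equation}

Let $f$ be a unit vector of rank at most $e^{cn}$, and suppose that $p=\|\Pi f\|^2$
is nonzero. Let $d=\lceil\delta n\rceil$, where $\delta>0$ is small, and let
$\tilde f$ be the unit vector proportional to $(2+X)^df$.

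We first bound the rank of $\tilde f$. The span of our $L^2$ operators is closed
under multiplication. So $(2+X)^d$ is a linear combination of at most
$$\sum_{l\le d}\binom nlL^{2l}\le(eL^2/\delta)^d$$
tensor products, in which each factor is either the identity or one of the
$|e_u\rangle\langle e_v|$. Such a product evaluates some of the variables and
multiplies by the exponential of an affine function, so it sends Gaussians to
Gaussians. Hence $\tilde f$ has rank at most $e^{cn}(eL^2/\delta)^d$. If $\delta$ and
$c$ are small enough in terms of $A$ and $\varepsilon$, Theorem \ref{local} gives
$$\langle\tilde f,X\tilde f\rangle\le\omega+\varepsilon$$
for all large $n$, uniformly in $f$.

Let $w$ be the weight of $[-1,\omega+2\varepsilon)$ for the spectral measure of $X$
in the state $\tilde f$. Since $\omega+2\varepsilon\le1$, we have
$\langle\tilde f,X\tilde f\rangle\ge\omega+2\varepsilon-2w$. Thus
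$w\ge\varepsilon/2$. On the other hand, by the definition of $\tilde f$,
$$w\le\frac{\kappa^d}p,\qquad\text{where}\quad
\kappa=\Big(\frac{2+\omega+2\varepsilon}{2+\omega+3\varepsilon}\Big)^2<1 .$$
Therefore $p\le2\kappa^{\delta n}/\varepsilon$. By linearity and continuity,
$\tr\Pi\sigma\le2\kappa^{\delta n}/\varepsilon$ for all $\sigma\in\cC_{mn,R}$.
Comparing with \eqref{hoeffding} and decreasing $c$, we obtain the theorem.
\end{proof}

\begin{exam}
A single photon transmitted with probability $\eta>0$ is in the state
$$\rho_\eta=(1-\eta)\proj1+\eta\proj z ,$$
where $1$ and $z$ denote the first two monomials. In any expression of $\rho_\eta$ as
a mixture, almost every component lies in the span of $1$ and $z$. The only
Gaussians in this span are the constants, so $\rho_\eta\notin\cC_1$, as is well known
\cite{FM}. Thus for every fixed $\eta>0$, approximating the input
$\rho_\eta^{\otimes n}$ of lossy boson sampling to any fixed trace distance less than
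one requires components of exponential rank. The same holds after any
interferometer, since a unitary change of variables preserves the rank. The argument
applies to every state with boundedly many photons, except the vacuum.
\end{exam}

\begin{rema}
The constant $c$ comes from compactness arguments, and we have no explicit value for
it. Theorem \ref{main} is a lower bound for representations of the state by sums of
Gaussians. It does not exclude other ways of sampling from the outcomes of a
particular measurement.
\end{rema}

\subsection{Lattice models}\label{lattices}

Let $U$ and $V$ be nonnegative self-adjoint operators on $\cF_1$ and $\cF_2$, whose
quadratic forms are finite on Gaussians. Assume that $U$ has compact resolvent.
Attach a mode to each site of the box $\{1,\ldots,L\}^d$, orient the edges in the
direction of increasing coordinates, and consider the sum of quadratic forms
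$$H_L=\sum_{\text{sites }x}U_x+\sum_{\text{edges }xy}V_{xy}.$$
Up to an additive constant per site, the repulsive Bose--Hubbard model and the
lattice $\phi^4$ model, with free boundary conditions for the lattice Laplacian, are
of this type. Let $e_R(L)$ be the infimum of $L^{-d}\langle f,H_Lf\rangle$ over the
unit vectors of rank at most $R$.

\begin{theo}\label{lattice}
If $\log R_L=o(L^d)$, then $e_{R_L}(L)$ and $e_1(L)$ converge to the same limit as
$L\to\infty$.
\end{theo}

\begin{proof}
Fix $\ell$. The operator $H_\ell$ has compact resolvent, so $A_K=K-\min(H_\ell,K)$ is
compact for each integer $K$. The numbers
$$b_K=K-\omega(A_K)=\inf_g\,\langle g,\min(H_\ell,K)g\rangle ,$$
where $g$ runs over the Gaussians of norm one, increase to a limit
$b\le\ell^de_1(\ell)$. We claim that equality holds.

Choose $g_K$ within $1/K$ of the infimum. For $K\ge K_0$, the spectral weight of
$g_K$ on $\{H_\ell\ge K_0\}$ is at most $(b+1)/K_0$, and the complementary spectral
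subspace has finite dimension. So a subsequence converges in norm, and its limit $g$
is a Gaussian by Hurwitz's theorem. We have $\langle g,\min(H_\ell,K_0)g\rangle\le b$
for every $K_0$, hence $\langle g,H_\ell g\rangle\le b$. This proves the claim.

The box of side $L$ contains $\lfloor L/\ell\rfloor^d$ disjoint boxes of side $\ell$,
and $H_L$ dominates the sum of the corresponding copies of $K-A_K$. By Theorem
\ref{local}, $\liminf e_{R_L}(L)\ge\ell^{-d}b_K$. As $K$ and $\ell$ are arbitrary,
$$\liminf_{L\to\infty}e_{R_L}(L)\ge\sup_\ell e_1(\ell).$$
The supremum is finite, as one sees by testing on the vacuum. Since
$e_{R_L}(L)\le e_1(L)$, both sequences converge to it.
\end{proof}

\end{document}
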